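\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\be}{\mathbf e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\mm}{\mathsf m}
\newcommand{\app}{\mathrm{app}}
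\DeclareMathOperator{\Dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Sharp stability threshold for compressible MHD]{The sharp Sobolev threshold for stability of a background magnetic field in compressible ideal MHD with velocity damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the isentropic compressible ideal magnetohydrodynamic equations with velocity damping on $\T^3$, near a fluid at rest in a uniform magnetic field $\omega\neq0$. For every real $N>5/2$, we prove that this equilibrium is nonlinearly stable in $H^N$ if and only if $\inf_{k\in\Z^3\setminus\{0\}}|k|^{N-1}|\omega\cdot k|>0$. If $\omega$ is Diophantine with exponent $r$ and $N\ge r+1$, then $H^N$ perturbations that are small in $H^{r+1}$ give global solutions, which decay in $H^\gamma$ at the rate $t^{-(N-\gamma)/(2r)}$ for $0\le\gamma\le N$. This rate is optimal. Qiao, Wu, Xu and Zhai had proved stability for $N>3r+3$, with the rate $t^{-(N-\gamma)/(2r+2)}$. If the infimum vanishes, smooth perturbations that are arbitrarily small in $H^N$ can become arbitrarily large in $H^N$. Stability rests on a cancellation along the magnetic field lines, which removes the need for an $L^1_tL^\infty_x$ bound on the velocity gradient. Instability comes from slow magnetosonic waves that spread along a weakly sheared field.
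\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}\label{sec1}

\subsection{Physical background and motivation}

A perfectly conducting, inviscid, isentropic gas subject to a linear drag is described by
\begin{equation}\label{MHD}
\left\{
\begin{aligned}
&\partial_t\rho+\Dv(\rho\bu)=0,\\
&\partial_t(\rho\bu)+\Dv(\rho\bu\otimes\bu)+\rho\bu+\nabla P(\rho)=\bH\cdot\nabla\bH-\tfrac12\nabla|\bH|^2,\\
&\partial_t\bH+\bu\cdot\nabla\bH=\bH\cdot\nabla\bu-\bH\Dv\bu,\qquad \Dv\bH=0 .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $\bu$ and the magnetic field $\bH$ on $\T^3=(\R/2\pi\Z)^3$. The pressure law $P$ is smooth on $(0,\infty)$, with $P'>0$. The drag coefficient has been set to one by a change of units.

The drag is the only dissipation in \eqref{MHD}, and the field lines are frozen into the fluid. A magnetic disturbance can therefore disappear only if the fluid straightens the lines. We determine exactly in which Sobolev spaces this relaxation is stable.

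\subsection{Equilibrium state and the stability problem}

Fix $\omega\in\R^3\setminus\{0\}$ and consider the steady state $(\rho,\bu,\bH)=(1,0,\omega)$. Write
\[
a=\rho-1,\qquad \bB=\bH-\omega,\qquad U=(a,\bu,\bB),\qquad V=(a,\bB).
\]
The means of $\rho$ and $\bH$ are conserved. Accordingly, we call $U$ \emph{admissible} if
\[
\inf\rho>0,\qquad \Dv\bB=0,\qquad \int_{\T^3}a\,dx=0,\qquad\int_{\T^3}\bB\,dx=0 .
\]
Let $N>5/2$, which is the range of the classical local theory. The equilibrium is \emph{stable in $H^N$} if for each $\delta>0$ there is $\varepsilon>0$ such that every admissible datum with $\|U_0\|_{H^N}\le\varepsilon$ has a global solution with $\sup_t\|U(t)\|_{H^N}\le\delta$. The problem is to find all pairs $(\omega,N)$ for which this holds. The answer involves the Diophantine condition with exponent $r$:
\begin{equation}\label{DC}
\exists\,c>0\quad\text{such that}\quad|\omega\cdot k|\ge c|k|^{-r}\quad\text{for all }k\in\Z^3\setminus\{0\}.
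\end{equation}
No vector satisfies \eqref{DC} with $r<2$. Those that satisfy it with $r=2$ form a nonempty null set. Almost every vector satisfies it for all $r>2$. See \cite{Cas} for these facts.

\subsection{Perturbation formulation}

Set
\[
D_t=\partial_t+\bu\cdot\nabla,\qquad X=\rho^{-1}\bH\cdot\nabla,\qquad q=P(\rho)+\tfrac12|\bH|^2,\qquad\beta=P'(1).
\]
Given $U$, define a linear operator $\cL=\cL_U$, acting on $Z=(\alpha,\bv,\bb)$, by
\begin{equation}\label{L}
\begin{aligned}
\cL_1Z&=D_t\alpha+\rho\Dv\bv,\\
\cL_2Z&=D_t\bv+\bv+\rho^{-1}\Big(P'(\rho)\nabla\alpha+\sum_{i}H_i\nabla b_i-\bH\cdot\nabla\bb\Big),\\
\cL_3Z&=D_t\bb+\bH\Dv\bv-\bH\cdot\nabla\bv .
\end{aligned}
\end{equation}
For admissible data, \eqref{MHD} is equivalent to
\begin{equation}\label{MHD1}
\cL_UU=0,\qquad U|_{t=0}=U_0 .
\end{equation}

\subsection{Main difficulties}

First, the usual energy estimate for \eqref{MHD1} requires $\nabla\bu\in L^1_tL^\infty_x$. At the regularity considered here, $\nabla \bu$ is of size about $1/t$, and this bound is not available. The cubic terms $\int\nabla\bu\,\partial^NV\,\partial^NV$ have to be controlled by a cancellation.

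Second, the dissipation of $V$ at the top order acts along the perturbed field $\bH$, whereas \eqref{DC} concerns the constant field $\omega$. Passing from one to the other costs a derivative.

Third, the system linearized at the equilibrium is stable in every $H^N$, for every $\omega$. An instability must therefore be a nonlinear effect, and for small data it takes a long time to develop.

\subsection{Stabilizing effect of the background magnetic field}

The following heuristic explains the threshold. In the linearized system, a mode $e^{\lambda t+ik\cdot x}$ satisfies $\lambda^2+\lambda+\Omega^2=0$. Here $\Omega\approx|k|$ for the fast wave, and $\Omega\approx|\omega\cdot k|$ for the Alfv\'en and slow waves. When $|\omega\cdot k|$ is small, the last two live for a time $|\omega\cdot k|^{-2}$. Under \eqref{DC}, all frequencies below $t^{1/(2r)}$ have thus been damped by time $t$.

An Alfv\'en mode of size $\varepsilon$ in $H^N$ shears the field lines at the rate $\sigma=\varepsilon|k|^{1-N}$. During its life, a second disturbance diffuses along the lines over a distance $|\omega\cdot k|^{-1}$. The shear then multiplies the frequency of that disturbance by about
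\[
1+\frac{\sigma}{|\omega\cdot k|}=1+\frac{\varepsilon}{|k|^{N-1}|\omega\cdot k|}.
\]
This factor is bounded in $k$ exactly when \eqref{DC} holds with $r=N-1$.

\subsection{Related mathematical results}

Without a magnetic field, small smooth solutions of the damped Euler equations are global; see Sideris--Thomases--Wang \cite{STW}. Chen--Zhang--Zhou \cite{CZZ} used condition \eqref{DC} for incompressible MHD with only viscosity or only resistivity, and proved stability in $H^{4r+7}(\T^3)$. Xie--Jiu--Liu \cite{XJL} lowered the index to $N>3r+3$. Bie--Fang--Zhou \cite{BFZ} reached integers $N>2r+\frac92$ in the viscous case. For viscous compressible fluids, see Wu--Zhai \cite{WZ} and Jiu--Liu--Xie \cite{JLX}. Li--Li--Wu--Xu \cite{LLWX} treated a rational background field for that system, for perturbations with a symmetry.

For incompressible ideal MHD with velocity damping, Zhao--Zhai \cite{ZZ} proved stability for $N\ge4r+7$, and Fang--Gui--Zhou \cite{FGZ} for integers $N>2r+\frac52$. The latter paper obtains the decay exponent $\frac{N-\gamma}{2r}$ for the linearized system and $\frac{N-\gamma}{2r+2}$ for the nonlinear one.

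The starting point of the present work is the theorem of Qiao--Wu--Xu--Zhai \cite{QWXZ} on \eqref{MHD}. They assume \eqref{DC} with $r>2$, and take data that are small in $H^N$ with $N>3r+3$. They prove global existence and the bound $\|U(t)\|_{H^\gamma}\le C(1+t)^{-\frac{N-\gamma}{2r+2}}$ for $r+1\le\gamma<N$.

All of these are sufficient conditions for stability. In the opposite direction, Beekie--Friedlander--Vicol \cite{BFV} found exact solutions of Moffatt's magnetic relaxation equations, close to the resonant field $(0,0,1)$, whose current grows without bound. Their growth is caused by diffusion along sheared field lines, as is ours. A sharp Sobolev threshold for a related problem, the stratified porous media equation, was established by Bianchini--Jo--Park--Wang \cite{BJPW}.

\subsection{Main results}

\begin{theorem}\label{thm1}
Let $\omega$ satisfy \eqref{DC} with $r\ge2$, and let $N\ge r+1$ be real. There are $\varepsilon,C>0$, depending only on $N,r,c,|\omega|$ and $P$, with the following property. If $U_0\in H^N(\T^3)$ is admissible and
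\[
\|U_0\|_{H^{r+1}}\le\varepsilon,
\]
then \eqref{MHD1} has a unique global solution $U\in C([0,\infty);H^N)$. It satisfies
\begin{gather}
\sup_{t\ge0}\|U(t)\|_{H^N}^2+\int_0^\infty\|\bu(t)\|_{H^N}^2\,dt\le C\|U_0\|_{H^N}^2,\label{bound}\\
\|U(t)\|_{H^\gamma}\le C(1+t)^{-\frac{N-\gamma}{2r}}\|U_0\|_{H^N}\qquad(t\ge0,\ 0\le\gamma\le N),\label{decay}
\end{gather}
and $\|U(t)\|_{H^N}\to0$ as $t\to\infty$.
\end{theorem}

Both the regularity and the rate are sharp.

\begin{theorem}\label{thm2}
Let $\omega\in\R^3\setminus\{0\}$.
\begin{enumerate}
\item[(i)] Let $N>5/2$, and suppose that $\inf_{k\in\Z^3\setminus\{0\}}|k|^{N-1}|\omega\cdot k|=0$. For all $\varepsilon,R>0$ there are $T>0$ and a smooth admissible solution of \eqref{MHD1} on $[0,T]$ such that
\[
\|U_0\|_{H^N}\le\varepsilon,\qquad\|a(T)\|_{H^N}\ge R .
\]
\item[(ii)] In the setting of Theorem \ref{thm1}, suppose that $\liminf_{|k|\to\infty}|k|^r|\omega\cdot k|<\infty$. Then there are $c_0>0$, times $T_n\to\infty$, and nonzero smooth admissible data $U_0^n\to0$ in $H^N$, whose solutions satisfy
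\[
\|\bB^n(T_n)\|_{H^\gamma}\ge c_0\,T_n^{-\frac{N-\gamma}{2r}}\|U^n_0\|_{H^N}\qquad(0\le\gamma\le N).
\]
\end{enumerate}
\end{theorem}

Theorem \ref{thm1} with $r=N-1$ and Theorem \ref{thm2}(i) together give a complete classification.

\begin{corollary}\label{cor}
Let $\omega\ne0$ and $N>5/2$. The equilibrium $(1,0,\omega)$ is stable in $H^N$ if and only if
\[
\inf_{k\in\Z^3\setminus\{0\}}|k|^{N-1}|\omega\cdot k|>0 .
\]
When it is stable, it is also asymptotically stable in $H^N$.
\end{corollary}

\begin{remark}
For almost every $\omega$, the equilibrium is stable in $H^N$ exactly when $N>3$. For these vectors, \cite{QWXZ} requires $N>9$. Stability in $H^3$ holds exactly for the badly approximable vectors, such as $(1,2^{1/3},4^{1/3})$. If $\omega$ satisfies no Diophantine condition, the equilibrium is unstable in every $H^N$ with $N>5/2$. The Diophantine hypothesis in \cite{QWXZ} is therefore necessary for stability.
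\end{remark}

\begin{remark}
Theorem \ref{thm2}(i) gives growth of norms, and it does not assert blow-up. We do not decide whether small smooth solutions exist globally in the unstable cases.
\end{remark}

\subsection{Strategy of the proof}

The first step identifies the hidden dissipation with no loss of derivatives. As in \cite{QWXZ}, we use the component of the momentum equation along the field, and its divergence-free part. Here this is done with the commuting vector fields $D_t$ and $X$. We find that each dyadic block of $V$ equals, up to an error in $L^2_{t,x}$, a function $g$ with $D_tg,Xg\in L^2_{t,x}$ (Lemma \ref{hidden}).

The second step is the cancellation. The equations give
\[
\nabla\bu=X(\nabla\bB)+D_t(\cdots)+\text{quadratic terms}.
\]
After an integration by parts along $X$ and $D_t$, the cubic terms in the energy estimate are controlled by an $L^2_t$ norm of $\nabla U$ (Lemmas \ref{trilinear} and \ref{energy}). These two steps do not use \eqref{DC}.

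The third step bounds this $L^2_t$ norm. We work on time intervals where $t\approx4^{rn}$ and apply a small divisor inequality (Lemma \ref{smalldiv}).

For Theorem \ref{thm2}, we construct a long-lived sheared plane wave. We then place a slow wave of very high frequency in a thin flux tube of this solution, and follow it until its frequency has grown by a prescribed factor.

\medskip
\noindent\textbf{Notations.}
The measure on $\T^3$ is normalized, and $\|f\|_s=\|(1-\Delta)^{s/2}f\|_{L^2}$. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for $A\lesssim B\lesssim A$. Implicit constants never depend on the time interval. We use the Wiener norms
\[
\|f\|_{A^m}=\sum_{k\in\Z^3}(1+|k|)^m|\hat f(k)|,\qquad m=0,1 .
\]
Both spaces are algebras, and $H^{m+2}\subset A^m\subset W^{m,\infty}$. The Leray projection is $\PP=\mathrm{Id}-\nabla\Delta^{-1}\Dv$, where $\Delta^{-1}$ annihilates constants. Translations are denoted by $\tau_yf=f(\cdot-y)$.

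Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S_j$ have symbol $\chi(2^{-j}\xi)$ for $j\ge0$, and let $S_j=0$ for $j<0$. Put $\Delta_j=S_j-S_{j-1}$. Indices $j,l$ on a function denote dyadic blocks, so $f_j=\Delta_jf=\int_{\R^3}K_j(y)\tau_yf\,dy$, where $K_j$ is the kernel of $\Delta_j$ on $\R^3$.

\medskip
Section \ref{sec2} contains the analytic tools and Section \ref{sec3} the a priori estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}.

\section{Preliminaries}\label{sec2}

The first lemma uses R\"ussmann's observation \cite{Rus} that small divisors are separated from one another.

\begin{lemma}[Small divisors]\label{smalldiv}
Assume \eqref{DC}. If $\hat f$ is supported in $0<|k|\le K$, then
\[
\|f\|_{A^0}^2\lesssim K^r\|f\|_0\|\omega\cdot\nabla f\|_0,\qquad\|f\|_{A^0}\lesssim K^r\|\omega\cdot\nabla f\|_0 .
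\]
\end{lemma}

\begin{proof}
The numbers $\omega\cdot k$ with $|k|\le K$ include $0$ and are at mutual distance at least $d=c(2K)^{-r}$. List the nonzero $k$ as $k_1,k_2,\dots$ in order of increasing $|\omega\cdot k|$. Then $|\omega\cdot k_n|\ge nd/2$. Carlson's inequality \cite{Car} states that $(\sum x_n)^4\le\pi^2\sum x_n^2\sum n^2x_n^2$ for $x_n\ge0$. Taking $x_n=|\hat f(k_n)|$ gives the first bound. The second follows because $\|f\|_0\le\|f\|_{A^0}$.
\end{proof}

Multiplication by $\operatorname{diag}(P'(\rho)/\rho,\rho\,\mathrm{Id},\mathrm{Id})$ makes \eqref{MHD1} symmetric hyperbolic, so the classical local theory applies.

\begin{lemma}[Local theory, \cite{Kato,Majda}]\label{local}
Let $s>5/2$ and let $U_0\in H^s$ be admissible. Then \eqref{MHD1} has a unique maximal solution $U\in C([0,T^*);H^s)$, and it remains admissible. If $T^*<\infty$, then $\|U\|_{W^{1,\infty}}+\|1/\rho\|_{L^\infty}$ is unbounded on $[0,T^*)$. Smooth data give smooth solutions. If admissible data converge to $U_0$ in $H^s$ and $T<T^*$, then their solutions eventually exist on $[0,T]$ and converge to $U$ in $C([0,T];H^s)$.
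\end{lemma}

For a Fourier multiplier $\mm$ whose symbol vanishes at $0$, let $\Lip(\mm)$ be the Lipschitz constant of the symbol on $\Z^3$.

\begin{lemma}[Lipschitz multipliers]\label{mult}
We have $\Lip(\mm\PP)\lesssim\Lip(\mm)$, and
\begin{gather*}
\|\mm f\|_{A^0}\le\Lip(\mm)\|f\|_{A^1},\qquad\|[\mm,h]f\|_{A^0}\le\Lip(\mm)\|h\|_{A^1}\|f\|_{A^0},\\
\|[\PP,\bu\cdot\nabla]f\|_0\lesssim\|\bu\|_{A^1}\|f\|_0 .
\end{gather*}
\end{lemma}

\begin{proof}
The $k$-th Fourier coefficient of $[\mm,h]f$ is $\sum_{k'}(\mm(k)-\mm(k'))\hat h(k-k')\hat f(k')$, and there is a similar formula for $\PP$. All the claims follow from Young's inequality and the bounds $|\mm(k')|\le\Lip(\mm)|k'|$ and $|k'|\,|\PP(k)-\PP(k')|\lesssim|k-k'|$.
\end{proof}

The next two lemmas are forms of standard Littlewood--Paley estimates; compare \cite[Chapter 2]{BCD}.

\begin{lemma}[Composition]\label{comp}
Let $F$ be smooth with $F(0)=0$, let $\|f\|_{L^\infty}\le1$, and let $n\in\mathbb N$. Then, for every $j\in\Z$,
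\[
\|(1-S_j)F(f)\|_0\le C_{F,n}\sum_{l\ge0}2^{-n(j-l)_+}\|f_l\|_0 .
\]
\end{lemma}

\begin{proof}
Use Meyer's decomposition $F(f)=\sum_lg^l$, where $g^l=\int_0^1F'(S_{l-1}f+\theta f_l)f_l\,d\theta$. Bernstein's inequality gives $\|g^l\|_0+2^{-nl}\|g^l\|_n\lesssim\|f_l\|_0$. Apply $1-S_j$ and sum.
\end{proof}

\begin{lemma}[Commutator]\label{comm}
For smooth $h$ and $f$ we have $[h,\Delta_j]\partial_if=\mathrm I+\mathrm{II}$, where
\[
\mathrm I=\sum_{|l-j|\le2}\int_{\R^3}(\mm_yh)\,\tau_yf_l\,dy,\qquad
\mathrm{II}=\sum_{l\ge j-3}\big(h_l\,\partial_if_j-\Delta_j(h_l\,\partial_if)\big).
\]
The symbols of the multipliers $\mm_y$ vanish at $0$, and $\int_{\R^3}\Lip(\mm_y)(1+2^j|y|)\,dy\lesssim1$. Moreover,
\[
\|\mathrm I\|_0\lesssim\|\nabla h\|_{L^\infty}\sum_{|l-j|\le2}\|f_l\|_0,\qquad
\|\mathrm{II}\|_0\lesssim\|\nabla f\|_{L^\infty}\|(1-S_{j-4})h\|_0 .
\]
\end{lemma}

\begin{proof}
The term $\mathrm{II}$ equals $[(1-S_{j-4})h,\Delta_j]\partial_if$, which gives its bound. By the Fourier supports, only the blocks $f_l$ with $|l-j|\le2$ contribute to $[S_{j-4}h,\Delta_j]\partial_if$. Write $\Delta_j$ as a convolution and integrate by parts in $y$. This gives $\mathrm I$, with
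\[
\mm_y=\big(\partial_iK_j(y)(1-\tau_y)+K_j(y)\tau_y\partial_i\big)S_{j-4}.
\]
Put $m(y)=|y||\nabla K_j(y)|+(1+2^j|y|)|K_j(y)|$. Then $\Lip(\mm_y)\lesssim m(y)$ and $\|\mm_yh\|_{L^\infty}\lesssim m(y)\|\nabla h\|_{L^\infty}$. By scaling, $\int m(y)(1+2^j|y|)\,dy\lesssim1$.
\end{proof}

\begin{lemma}[Oscillating functions]\label{osc}
Let $g\in C^\infty(\T^3)$. Let $\phi$ be real and smooth near $\operatorname{supp}g$, with $0<m_1\le|\nabla\phi|\le m_2$ on $\operatorname{supp}g$. Then, for $s\ge0$,
\[
\limsup_{\lambda\to\infty}\lambda^{-s}\|ge^{i\lambda\phi}\|_s\le m_2^s\|g\|_0,\qquad
\limsup_{\lambda\to\infty}\lambda^{s}\|ge^{i\lambda\phi}\|_{-s}\le m_1^{-s}\|g\|_0 .
\]
\end{lemma}

\begin{proof}
By interpolation we may assume that $s=2n$ is an even integer. The function $e^{-i\lambda\phi}(1-\Delta)^n(he^{i\lambda\phi})$ is a polynomial in $\lambda$ with leading term $\lambda^{2n}|\nabla\phi|^{2n}h$. This proves the first bound. Solving order by order, we also find a finite sum $h=\lambda^{-2n}(|\nabla\phi|^{-2n}g+\lambda^{-1}g^1+\cdots)$ such that $(1-\Delta)^n(he^{i\lambda\phi})=ge^{i\lambda\phi}+O(\lambda^{-2n-1})$ uniformly. Applying $(1-\Delta)^{-n}$ proves the second bound.
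\end{proof}

\section{A priori estimates}\label{sec3}

Let $U$ be a smooth admissible solution of \eqref{MHD1} on a compact time interval $I$. We begin with some identities that need no smallness. The equations give $D_t(\bH/\rho)=X\bu$. Hence
\begin{equation}\label{geom}
[D_t,X]=0,\qquad\int\rho\,Xf\,dx=0,\qquad\frac d{dt}\int\rho f\,dx=\int\rho\,D_tf\,dx .
\end{equation}
With $e(\rho)=2\rho\int_1^\rho(P(s)-P(1))s^{-2}ds$, the physical energy law reads
\begin{equation}\label{phys}
\frac d{dt}\int\big(e(\rho)+\rho|\bu|^2+|\bB|^2\big)dx+2\int\rho|\bu|^2dx=0 .
\end{equation}
Here $e(\rho)\approx a^2$ when $\frac12\le\rho\le\frac32$. For any smooth $Z=(\alpha,\bv,\bb)$, put
\[
\cE[Z]=\frac12\int\Big(\frac{P'(\rho)}\rho\alpha^2+\rho|\bv|^2+|\bb|^2\Big)dx .
\]
Integration by parts in \eqref{L} gives
\begin{equation}\label{id}
\begin{split}
\frac d{dt}\cE[Z]+\int\rho|\bv|^2dx
&=\int\Big(\frac{P'}\rho\alpha\,\cL_1Z+\rho\bv\cdot\cL_2Z+\bb\cdot\cL_3Z\Big)dx\\
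&\quad+\int\bv\cdot\Big(\alpha\nabla P'(\rho)+\sum_ib_i\nabla H_i\Big)dx\\
&\quad+\frac12\int\Dv\bu\,\Big(\Big(\frac{2P'}\rho-P''\Big)\alpha^2+|\bb|^2\Big)dx .
\end{split}
\end{equation}

For the rest of this section, set $\mu(t)=\|U(t)\|_{A^1}$ and assume that
\begin{equation}\label{small}
\sup_{t\in I}\|U(t)\|_3+\|\mu\|_{L^2(I)}\le\delta .
\end{equation}
Here $\delta\le1$ is small enough that $|U|\le\frac12$. Thus $\mu\lesssim\delta$, and for every smooth $F$,
\begin{equation}\label{coef}
|F(V)-F(0)|+|\nabla F(V)|+|D_tF(V)|\lesssim\mu .
\end{equation}
We abbreviate $L^p(I;L^2(\T^3))$ to $L^pL^2$. The hidden dissipation is measured by the norm
\[
\|f\|_{\cS}=\|f\|_{L^\infty L^2}+\inf_g\Big(\|f-g\|_{L^2L^2}+\|g\|_{L^\infty L^2}+\|(D_tg,Xg)\|_{L^2L^2}\Big),
\]
where $g$ ranges over the smooth functions on $I\times\T^3$. Taking $g=0$ gives the first inequality below, and \eqref{coef} gives the second:
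\begin{equation}\label{Sprop}
\|f\|_\cS\le\|f\|_{L^\infty L^2}+\|f\|_{L^2L^2},\qquad\|F(V)f\|_\cS\lesssim\|f\|_\cS .
\end{equation}

\begin{lemma}\label{hidden}
Let $Z=(\alpha,\bv,\bb)$ be smooth. Suppose that $\Dv\bb=0$ and that $\alpha$ and $\bb$ have zero mean. Then
\[
\|(\alpha,\bb)\|_\cS\lesssim Y:=\|Z\|_{L^\infty L^2}+\|\bv\|_{L^2L^2}+\|\cL Z\|_{L^2L^2}.
\]
\end{lemma}

\begin{proof}
Write $\cO$ for any function whose $L^2L^2$ norm is $\lesssim Y$. Examples are $\bv$, $\cL Z$, and any function whose $L^2$ norm is $\lesssim\mu\|Z\|_0$ at each time. By \eqref{coef}, a coefficient $F(V)$ can be moved across a first derivative of $Z$ at the cost of a term $\cO$. Introduce
\[
p=P'(\rho)\alpha+\bH\cdot\bb,\qquad\bw=\bb-\rho^{-1}\alpha\bH .
\]
We have $(P'+|\bH|^2/\rho)\alpha=p-\bH\cdot\bw$. By \eqref{Sprop}, it is therefore enough to show that $p=\cO$ and $\|\bw\|_\cS\lesssim Y$.

\emph{Step 1: the total pressure.} The second line of \eqref{L} gives
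\begin{equation}\label{mom}
\rho D_t\bv+\nabla p-(\bH\cdot\nabla\bb-\bb\cdot\nabla\bH)=\cO .
\end{equation}
The field in parentheses is divergence free, because $\bH$ and $\bb$ are. The other two lines of \eqref{L} give
\[
D_tp=-(\rho P'+|\bH|^2)\Dv\bv+\bH\cdot(\bH\cdot\nabla\bv)+\cO .
\]
Since $\bu\cdot\nabla p=\Dv(p\bu)-p\Dv\bu$, it follows that $\partial_tp=\Dv\cO+\cO$. Hence $\Psi=\nabla\Delta^{-1}p$ satisfies $D_t\Psi=\cO$. Put $\tilde p=p-\int p\,dx$, so that $\|\Psi\|_0\le\|\tilde p\|_0$. Testing \eqref{mom} with $\Psi$ and using \eqref{geom}, we get
\[
\|\tilde p\|_0^2=\frac d{dt}\int\rho\bv\cdot\Psi\,dx-\int\rho\bv\cdot D_t\Psi\,dx+\int\cO\cdot\Psi\,dx .
\]
Integration over $I$ yields $\|\tilde p\|_{L^2L^2}^2\lesssim Y^2+Y\|\tilde p\|_{L^2L^2}$. Also $\int p\,dx=\int((P'-\beta)\alpha+\bB\cdot\bb)\,dx=\cO$. Thus $p=\cO$.

\emph{Step 2: two equations for $\bw$.} Apply $\PP$ to \eqref{mom}. We have $\rho D_t\bv=D_t(\rho\bv)+\cO$, so the last bound of Lemma \ref{mult} gives
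\[
\rho X\bb=D_t\PP(\rho\bv)+\cO .
\]
In $\bH\cdot\cL_2Z$ the two magnetic terms cancel, and so $P'X\alpha=-\bH\cdot D_t\bv+\cO$. In $\cL_3Z-\rho^{-1}\bH\cL_1Z$ the terms with $\Dv\bv$ cancel. Consequently,
\begin{equation}\label{weq}
X\bw=D_t\mathbf f+\cO,\qquad D_t\bw=X(\rho\bv)+\cO,
\end{equation}
where $\mathbf f=\rho^{-1}\PP(\rho\bv)+(\rho P')^{-1}(\bH\cdot\bv)\bH$ satisfies $\|\mathbf f\|_0\lesssim\|\bv\|_0$.

\emph{Step 3: averaging along the field lines.} Let $\Phi_\theta$ be the flow of $X$ at frozen time. By \eqref{geom}, it preserves $\rho\,dx$, and composition with it commutes with $D_t$ and $X$. For $0\le\theta\le1$ define
\[
R_\theta f=\int_0^\theta f\circ\Phi_{\theta'}\,d\theta',\qquad d_\theta f=f\circ\Phi_\theta-f=XR_\theta f .
\]
These operators are uniformly bounded on $L^2$ and commute with $D_t$ and $X$. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\rho\,dx)$. By \eqref{weq} and \eqref{geom},
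\begin{align*}
\langle d_\theta\bw,d_\theta\bw\rangle
&=\langle D_tR_\theta\mathbf f+\cO,d_\theta\bw\rangle\\
&=\frac d{dt}\langle R_\theta\mathbf f,d_\theta\bw\rangle-\langle R_\theta\mathbf f,Xd_\theta(\rho\bv)+\cO\rangle+\langle\cO,d_\theta\bw\rangle\\
&=\frac d{dt}\langle R_\theta\mathbf f,d_\theta\bw\rangle+\langle d_\theta\mathbf f,d_\theta(\rho\bv)\rangle+\langle R_\theta\mathbf f,\cO\rangle+\langle\cO,d_\theta\bw\rangle .
\end{align*}
Integrating over $I$, we obtain $d_\theta\bw=\cO$, uniformly in $\theta$. Now take $g=R_1\bw$. Then $\|g\|_{L^\infty L^2}\lesssim Y$, and
\[
\bw-g=-\int_0^1d_\theta\bw\,d\theta=\cO,\qquad Xg=d_1\bw=\cO,\qquad D_tg=d_1(\rho\bv)+\cO=\cO .
\]
Hence $\|\bw\|_\cS\lesssim Y$.
\end{proof}

The next lemma replaces the time integrability of $\|\nabla\bu\|_{L^\infty}$.

\begin{lemma}\label{trilinear}
Let $\mm$ be a scalar multiplier with Lipschitz symbol vanishing at $0$. For all smooth scalar functions $f$ and $\tilde f$,
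\[
\Big|\int_I\!\int(\mm\bu)\,f\tilde f\,dx\,dt\Big|\lesssim\delta\Lip(\mm)\|f\|_\cS\|\tilde f\|_\cS .
\]
\end{lemma}

\begin{proof}
We may assume that $\Lip(\mm)=\|f\|_\cS=\|\tilde f\|_\cS=1$. The momentum equation is
\[
\rho(D_t\bu+\bu)+\nabla q=\bH\cdot\nabla\bB .
\]
It implies $\|D_t\bu+\bu\|_{A^0}\lesssim\mu$, because smooth functions of $V$ are bounded in $H^2\subset A^0$. Apply $\mm\PP$ to this equation, and commute it with $\rho$, $\bu$ and $\bH$. By Lemma \ref{mult}, each commutator is $O(\mu^2)$ in $L^\infty$. After division by $\rho$ we have
\[
D_t(\mm\PP\bu)+\mm\PP\bu=X(\mm\bB)+O(\mu^2).
\]
The multiplier $\mathsf n=\mm\nabla\Delta^{-1}$ has a bounded symbol. The continuity equation therefore gives
\[
\mm(\bu-\PP\bu)=\mathsf n\Dv\bu=-\partial_t(\mathsf na)-\mathsf n\Dv(a\bu)=-D_t(\mathsf na)+O(\mu^2).
\]
Adding the two identities, we find
\begin{equation}\label{null}
\mm\bu=X\mathbf p_1-D_t\mathbf p_2+O(\mu^2),\qquad\mathbf p_1=\mm\bB,\quad\mathbf p_2=\mm\PP\bu+\mathsf na ,
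\end{equation}
with $|\mm\bu|+|\mathbf p_1|+|\mathbf p_2|\lesssim\mu$.

Choose $g$ and $\tilde g$ for which the sums in the definitions of $\|f\|_\cS$ and $\|\tilde f\|_\cS$ are at most $2$. Then $f\tilde f-g\tilde g=(f-g)\tilde f+g(\tilde f-\tilde g)$ is bounded in $L^2(I;L^1)$. So replacing $f\tilde f$ by $g\tilde g$ changes the integral by $O(\delta)$. Inserting a factor $\rho$ changes it by $O(\int_I\mu^2dt)=O(\delta^2)$. Finally, \eqref{null} and \eqref{geom} give
\begin{align*}
\int_I\!\int\rho\,(\mm\bu)g\tilde g\,dx\,dt
&=\int_I\!\int\rho\big(\mathbf p_2D_t(g\tilde g)-\mathbf p_1X(g\tilde g)\big)dx\,dt\\
&\quad-\Big[\int\rho\,\mathbf p_2\,g\tilde g\,dx\Big]_{\min I}^{\max I}+O(\delta^2).
\end{align*}
Both $D_t(g\tilde g)$ and $X(g\tilde g)$ are bounded in $L^2(I;L^1)$. Hence the right side is $O(\delta)$.
\end{proof}

We can now prove the energy estimate. As in the Chemin--Lerner spaces \cite{BCD}, time norms are taken before summing over frequencies. Put
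\[
\cD_j(I)=\|U_j\|_{L^\infty L^2}+\|\bu_j\|_{L^2L^2}+\|V_j\|_\cS .
\]
This quantity does not increase when $I$ is replaced by a subinterval.

\begin{lemma}\label{energy}
For each $s>0$ there is $\delta_s>0$ such that \eqref{small} with $\delta\le\delta_s$ implies
\[
\sum_{j\ge0}4^{sj}\cD_j(I)^2\le C_s\|U(\min I)\|_s^2 .
\]
\end{lemma}

\begin{proof}
Fix an integer $n>s$, and set
\[
Y_j=\|U_j\|_{L^\infty L^2}+\|\bu_j\|_{L^2L^2},\qquad Y_j^*=\sum_{l\ge0}2^{-n(j-l)_+}Y_l,\qquad Y_j^{**}=\sum_{l\ge(j-3)_+}Y^*_l .
\]
Since $0<s<n$, Young's inequality gives
\begin{equation}\label{young}
\sum_j4^{sj}(Y_j^{**})^2\lesssim\sum_j4^{sj}(Y_j^*)^2\lesssim\sum_j4^{sj}Y_j^2<\infty .
\end{equation}
Each component of $\cL U_j=[\cL,\Delta_j]U$ is a finite sum of terms $[h,\Delta_j]\partial_if$. Here $f$ is a component of $U$, and $h=F(U)$ with $F$ smooth and $F(0)=0$. Lemmas \ref{comp} and \ref{comm} give
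\begin{equation}\label{LUj}
\|\cL U_j(t)\|_0\lesssim\mu(t)Y_j^* .
\end{equation}
Moreover $\|[\cL,\tau_y]U_j\|_0\lesssim\mu\,|y|\,2^j\|U_j\|_0$. Applying Lemma \ref{hidden} to $\tau_yU_j$, we conclude that
\begin{equation}\label{transl}
\|\tau_yV_j\|_\cS\lesssim(1+2^j|y|)Y_j^*\qquad(y\in\R^3).
\end{equation}

Now integrate \eqref{id}, with $Z=U_j$, from $\min I$ to any time of $I$. We claim that the right side contributes at most $C\delta Y_j^*Y_j^{**}$.

The term with $\cL_2U_j$ and the second line of \eqref{id} are $\lesssim\mu\|\bu_j\|_0Y_j^*$, so they satisfy the claim. In the other terms we replace $P'/\rho$ and $2P'/\rho-P''$ by their values at $\rho=1$. By \eqref{coef} and \eqref{LUj}, the error is $\lesssim Y_jY_j^*\int_I\mu^2dt$. The third line of \eqref{id} is then handled by Lemma \ref{trilinear} with $\mm=\partial_i$, together with \eqref{transl}.

It remains to treat $\cL_1U_j$ and $\cL_3U_j$. By \eqref{L}, they lead to integrals
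\[
\iint\big([h,\Delta_j]\partial_if\big)V_j\,dx\,dt=\iint(\mathrm I+\mathrm{II})V_j\,dx\,dt
\]
in which one of $h,f$ is a component of $\bu$ and the other is a component of $V$.

Suppose that $h$ is a component of $\bu$. Then $\|\mathrm{II}\|_0\lesssim\mu\sum_{l\ge j-3}\|\bu_l\|_0$, so $\mathrm{II}$ contributes at most $C\delta Y_j^*Y_j$. By Lemma \ref{trilinear} and \eqref{transl}, the contribution of $\mathrm I$ is at most
\[
C\delta\sum_{|l-j|\le2}Y_l^*Y_j^*\int_{\R^3}\Lip(\mm_y)(1+2^j|y|)\,dy\lesssim\delta Y_j^*Y_j^{**}.
\]

Suppose instead that $f$ is a component of $\bu$. Then $\|\mathrm I\|_0\lesssim\mu\sum_{|l-j|\le2}\|\bu_l\|_0$, so $\mathrm I$ contributes at most $C\delta Y_j^*Y_j$. Furthermore,
\[
\int\mathrm{II}\,V_j\,dx=\sum_{l\ge j-3}\Big(\int(\partial_i\Delta_jf)\,h_lV_j\,dx-\int_{\R^3}K_j(y)\int(\partial_if)\,h_l\,\tau_yV_j\,dx\,dy\Big).
\]
Since $\Lip(\partial_i\Delta_j)\lesssim1$, Lemma \ref{trilinear} and \eqref{transl} bound the time integral by $C\delta Y_j^*Y_j^{**}$. This proves the claim.

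We have shown that $Y_j^2\lesssim\|U_j(\min I)\|_0^2+\delta Y_j^*Y_j^{**}$. Multiply by $4^{sj}$, sum over $j$, and use \eqref{young}. For small $\delta$ the last term is absorbed. The lemma follows, since $\cD_j(I)\lesssim Y_j^*$ by \eqref{transl}.
\end{proof}

The Diophantine condition enters only through the last lemma of this section.

\begin{lemma}\label{wiener}
Assume \eqref{DC} with $r\ge2$. Let $n\ge0$ be an integer, and suppose that $|I|\le4^{r(n+1)}$ and $\|\bB\|_{L^2(I;L^\infty)}\le2^{-n}$. Then
\[
\|U_j\|_{L^2(I;A^0)}\lesssim2^{rj}\,2^{-(j-n)_+/2}\,\cD_j(I)\qquad(j\ge0).
\]
\end{lemma}

\begin{proof}
Write $\cD_j=\cD_j(I)$. Choose $g$ for which the sum in the definition of $\|V_j\|_\cS$ is at most $2\cD_j$. Let $\Pi$ be the projection onto the frequencies $0<|k|\le2^{j+1}$. Since $V_j$ has zero mean, $V_j=\Pi(V_j-g)+\Pi g$. The Cauchy--Schwarz inequality and $r\ge2$ give
\[
\|(\bu_j,\Pi(V_j-g))\|_{L^2(I;A^0)}\lesssim2^{3j/2}\cD_j\le2^{rj}2^{-j/2}\cD_j .
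\]
Next, $\omega\cdot\nabla g=\rho Xg-\sum_i\partial_i(B_ig)$, and therefore
\[
\|\omega\cdot\nabla\Pi g\|_{L^2L^2}\lesssim\|Xg\|_{L^2L^2}+2^j\|\bB\|_{L^2(I;L^\infty)}\|g\|_{L^\infty L^2}\lesssim(1+2^{j-n})\cD_j .
\]
If $j\le n$, the second inequality of Lemma \ref{smalldiv} finishes the proof. If $j>n$, we use the first one, with $\|g\|_{L^2L^2}\lesssim2^{rn}\cD_j$. It gives
\[
\|\Pi g\|_{L^2(I;A^0)}^2\lesssim2^{rj}\,2^{rn}\,2^{j-n}\cD_j^2=4^{rj}\,2^{-(r-1)(j-n)}\cD_j^2 ,
\]
which suffices because $r-1\ge1$.
\end{proof}

\section{The proof of Theorem \ref{thm1}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume first that $U_0$ is smooth. Fix $\delta\le1$ so small that Lemma \ref{energy} applies for $s=1$, $s=r+1$ and $s=N$. For $T<T^*$ we make the bootstrap assumption
\begin{equation}\label{boot}
\mathcal A(T):=\sup_{[0,T]}\|U\|_{r+1}+\Big(\int_0^T\big(\|U\|_{A^1}^2+(1+t)^{1/r}\|U\|_{A^0}^2\big)dt\Big)^{1/2}\le\delta .
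\end{equation}
Since $r+1\ge3$, it implies \eqref{small} on every subinterval of $[0,T]$.

Let $t_n=4^{rn}-1$. For those $n\ge0$ with $t_n<T$, put
\[
I_n=[t_n,t_{n+1}]\cap[0,T],\qquad E_n=\|U(t_n)\|_1 .
\]
On $I_n$ we have $2^n\le(1+t)^{1/(2r)}\le2^{n+1}$. By \eqref{boot}, Lemma \ref{wiener} applies on $I_n$. Write $\cD_j=\cD_j([0,T])$, so that $\cD_j(I_n)\le\cD_j$. Lemma \ref{energy} gives
\begin{equation}\label{two}
\sum_j4^j\cD_j(I_n)^2\lesssim E_n^2,\qquad\sum_j4^{sj}\cD_j^2\lesssim\|U_0\|_s^2\quad\text{for }s\in\{r+1,N\}.
\end{equation}

\emph{Step 1: decay in $H^1$.} Suppose that $t_{n+1}<T$. Lemma \ref{energy} on $[t,t_{n+1}]$ shows that $E_{n+1}\lesssim\|U(t)\|_1$ for every $t\in I_n$. We square this and average over $I_n$. Given an integer $m\ge0$, we apply Lemma \ref{wiener} to the blocks with $j\le n-m$. This gives
\begin{align*}
E_{n+1}^2&\lesssim4^{-rn}\sum_j4^j\|U_j\|_{L^2(I_n;L^2)}^2
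\lesssim\sum_{j\le n-m}4^{r(j-n)}4^j\cD_j(I_n)^2+\sum_{j>n-m}4^j\cD_j^2\\
&\lesssim4^{-rm}E_n^2+\sum_{j>n-m}4^j\cD_j^2 ,
\end{align*}
with constants independent of $m$. Multiply by $4^{(s-1)(n+1)}$ and sum over these finitely many $n$. For a fixed large $m$, the first term on the right is absorbed, apart from a multiple of $E_0^2$. By \eqref{two},
\begin{equation}\label{En}
\sum_n4^{(s-1)n}E_n^2\lesssim E_0^2+\sum_j4^{sj}\cD_j^2\lesssim\|U_0\|_s^2\qquad\text{for }s\in\{r+1,N\}.
\end{equation}

\emph{Step 2: closing the bootstrap.} Lemma \ref{wiener} and \eqref{two} yield
\begin{align*}
\|U\|_{L^2(I_n;A^1)}+2^n\|U\|_{L^2(I_n;A^0)}
&\lesssim2^n\sum_{j\le n}2^{rj}\cD_j(I_n)+\sum_{j>n}2^{-(j-n)/2}\,2^{(r+1)j}\cD_j\\
&\lesssim2^{rn}E_n+\sum_{j>n}2^{-(j-n)/2}\,2^{(r+1)j}\cD_j .
\end{align*}
Take the $\ell^2$ norm in $n$. By \eqref{En} and \eqref{two} with $s=r+1$, and by Young's inequality,
\[
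\mathcal A(T)\le C\|U_0\|_{r+1}\le C\varepsilon .
\]
Choose $\varepsilon\le\delta/2$ with $C\varepsilon\le\delta/2$. Since $\mathcal A$ is continuous and $\mathcal A(0)\le\varepsilon$, \eqref{boot} holds for all $T<T^*$. Lemma \ref{local} then gives $T^*=\infty$. Letting $T\to\infty$ in \eqref{two}, we obtain \eqref{bound} and also
\begin{equation}\label{CL}
\sum_j4^{Nj}\sup_{t\ge0}\|U_j(t)\|_0^2\lesssim\|U_0\|_N^2 .
\end{equation}

\emph{Step 3: the decay rate.} By \eqref{phys}, $\|U(t)\|_0\lesssim\|U(t')\|_0$ whenever $t\ge t'$. Let $t\ge t_{n+1}$, and average over $t'\in I_n$. Lemma \ref{wiener}, \eqref{two} and \eqref{En} give
\[
\|U(t)\|_0^2\lesssim\sum_{j\le n}4^{r(j-n)}\cD_j(I_n)^2+\sum_{j>n}\cD_j(I_n)^2\lesssim4^{-n}E_n^2\lesssim4^{-Nn}\|U_0\|_N^2 .
\]
This proves \eqref{decay} for $\gamma=0$. Interpolation with \eqref{bound} gives it for $0\le\gamma\le N$.

\emph{Step 4: general data.} For $U_0\in H^N$, the data $S_nU_0$ are smooth and admissible, satisfy the smallness assumption, and converge to $U_0$ in $H^N$. By Lemma \ref{local} and Fatou's lemma, \eqref{bound}, \eqref{decay}, \eqref{CL} and the bound $\|U\|_{r+1}\le\delta$ hold for the solution with datum $U_0$ throughout its lifespan. This solution is therefore global. Finally, each $\|U_j(t)\|_0$ tends to $0$ by \eqref{decay}. Hence \eqref{CL} and dominated convergence give $\|U(t)\|_N\to0$.
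\end{proof}

\section{The proof of Theorem \ref{thm2}}\label{sec5}

In this section, implicit constants are independent of the parameters $\varepsilon,\eta,k,M,L,\lambda$ introduced below. Dependence on $M$ or $L$ is shown by subscripts.

Given $k\in\Z^3\setminus\{0\}$ and a small $\eta>0$, choose a unit vector $\be$ orthogonal to $k$ and to $\omega$. Set
\[
\vartheta=k\cdot x,\qquad\sigma=\eta|k|,\qquad\bH^\circ=\omega+\eta\,\be\sin\vartheta .
\]
By the implicit function theorem, there is a smooth function $\rho^\circ=1+O(\eta^2)$ of $\vartheta$, with mean $1$, such that $P(\rho^\circ)+\frac12|\bH^\circ|^2$ is constant. The datum $U^\circ=(\rho^\circ-1,0,\bH^\circ-\omega)$ is admissible and satisfies
\begin{equation}\label{Uo}
|\partial_\vartheta^nU^\circ|\le C_n\eta,\qquad\|U^\circ\|_N\lesssim\eta|k|^N,\qquad
\cL_{U^\circ}U^\circ=\Big(0,\,-\frac{\eta\,\omega\cdot k}{\rho^\circ}\,\be\cos\vartheta,\,0\Big).
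\end{equation}
Let $\bar U$ be the solution with datum $U^\circ$. By uniqueness and translation invariance, it is a function of $t$ and $\vartheta\in\R/2\pi\Z$. We write $|\cdot|_2$ for the $H^2$ norm in the variable $\vartheta$.

\begin{lemma}\label{plane}
For each $M\ge1$ there is $C_M$ with the following property. If $\sigma^2T\le M^2$ and $\nu:=|\omega\cdot k|\sqrt T\le1/(2C_M)$, then $\bar U$ is smooth on $[0,T]$, and
\[
\sup_{[0,T]}|\bar U-U^\circ|_2+\Big(\int_0^T|\bar\bu|_2^2\,dt\Big)^{1/2}\le C_M\nu\eta .
\]
\end{lemma}

\begin{proof}
Let $Z=\bar U-U^\circ$, whose velocity component is $\bar\bu$, and let $\cL=\cL_{\bar U}$. We work on a time interval where $|Z|_2\le\eta$. There $|\bar U|_2\lesssim\eta$ and $|\nabla\bar U|\lesssim\sigma$. For $n\le2$,
\[
\cL\partial_\vartheta^nZ=[\cL,\partial_\vartheta^n]Z-\partial_\vartheta^n(\cL-\cL_{U^\circ})U^\circ-\partial_\vartheta^n\cL_{U^\circ}U^\circ .
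\]
We use $\nabla=k\,\partial_\vartheta$, the algebra property of $|\cdot|_2$, and the bound $\|[h,\partial_\vartheta^n]\partial_\vartheta f\|_0\lesssim|h|_2|f|_2$. In the first and third components every term contains $\bar\bu$. Hence
\[
\|(\cL_1,\cL_3)\partial_\vartheta^nZ\|_0\lesssim\sigma|\bar\bu|_2,\qquad\|\cL_2\partial_\vartheta^nZ\|_0\lesssim\sigma|Z|_2+\eta|\omega\cdot k| .
\]
Also $\|\Dv\bar\bu\|_{L^\infty}|Z|_2\lesssim\sigma|\bar\bu|_2$. By \eqref{id}, the energy $E=\sum_{n\le2}\cE[\partial_\vartheta^nZ]\approx|Z|_2^2$ satisfies, for some $c_1>0$,
\[
E'+2c_1|\bar\bu|_2^2\le C\big(\sigma|Z|_2+\eta|\omega\cdot k|\big)|\bar\bu|_2\le c_1|\bar\bu|_2^2+C\sigma^2E+C\eta^2|\omega\cdot k|^2 .
\]
Since $E(0)=0$, Gronwall's inequality gives the stated bound. In particular $|Z|_2\le\eta/2$. Continuity and Lemma \ref{local} extend the estimate to $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
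Take a sequence of $k$ with $|k|\to\infty$ and $|\omega\cdot k|\le C_0|k|^{-r}$. Let $\eta=|k|^{-N-1}$ and $T=\theta|k|^{2r}$. Fix $\theta\in(0,1]$ so small that Lemma \ref{plane} applies with $M=1$. Then $\|U^\circ\|_N\to0$, and $\|\bar\bB(T)\|_0\ge\eta/\sqrt2-\eta/2$. The frequencies of $\bar\bB(T)$ are nonzero multiples of $k$. By \eqref{Uo},
\[
\|\bar\bB(T)\|_\gamma\gtrsim\eta|k|^\gamma\gtrsim|k|^{\gamma-N}\|U^\circ\|_N\gtrsim T^{-\frac{N-\gamma}{2r}}\|U^\circ\|_N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
There is a sequence of $k\in\Z^3$ with $|k|\to\infty$ and $|k|^{N-1}|\omega\cdot k|\to0$. If $\omega\cdot k=0$ for some $k\ne0$, we take the multiples of that vector. Otherwise the claim is immediate from the hypothesis.

Fix $\varepsilon\in(0,1)$. We shall choose, in this order, a number $M\ge1$, a number $L\ge2M$, a vector $k$ far along the sequence, and a large frequency $\lambda$. Put
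\[
\eta=\varepsilon|k|^{-N},\qquad T=M^2/\sigma^2,\qquad\text{so that}\qquad\nu=\varepsilon^{-1}M|k|^{N-1}|\omega\cdot k| .
\]
We have $\eta\le\sigma$, and both $\sigma$ and $\nu$ tend to $0$ along the sequence.

\emph{Step 1: the linearized equation.} From now on, $\rho,\bu,\bH,V,q,D_t,X$ and $\cL$ refer to $\bar U$. Since $\bar\bB$ is a divergence-free function of $\vartheta$ with zero mean, $k\cdot\bH=\omega\cdot k$. Recall also that $q$ is constant at $t=0$. Lemma \ref{plane} therefore gives, on $[0,T]$,
\begin{equation}\label{bg}
\begin{gathered}
|V|\lesssim\eta,\qquad|\nabla\bar U|\lesssim\sigma,\qquad|D_tV|\lesssim|\nabla\bu|,\qquad|\bH\cdot\nabla V|\lesssim\nu\sigma^2,\\
|\nabla q|\le C_M\nu\sigma,\qquad\int_0^T\|\nabla\bu\|_{L^\infty}dt\le C_M\nu .
\end{gathered}
\end{equation}
With $p=P'(\rho)\alpha+\bH\cdot\bb$, the linearization of \eqref{MHD1} at $\bar U$ is the operator
\begin{align*}
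\cL_1'Z&=\cL_1Z+\bv\cdot\nabla\rho+\alpha\Dv\bu,\\
\cL_2'Z&=D_t\bv+\bv+\bv\cdot\nabla\bu+\rho^{-1}(\nabla p-\bH\cdot\nabla\bb-\bb\cdot\nabla\bH)-\rho^{-2}\alpha(\nabla q-\bH\cdot\nabla\bH),\\
\cL_3'Z&=\cL_3Z+\bv\cdot\nabla\bH+\bb\Dv\bu-\bb\cdot\nabla\bu .
\end{align*}
The first and third components of $(\cL'-\cL)Z$ are $O(\sigma|\bv|+|\nabla\bu||Z|)$, and the second is $O(\sigma|Z|)$. In \eqref{id} we absorb $\bv$ into the damping term, and get
\[
\frac d{dt}\cE[Z]\lesssim\big(\sigma^2+\|\nabla\bu\|_{L^\infty}\big)\cE[Z]+\|(\cL_1',\cL_3')Z\|_0\|Z\|_0+\|\cL_2'Z\|_0^2 .
\]
By \eqref{bg} and $\sigma^2T=M^2$, every smooth $Z$ satisfies, on $[0,T]$,
\begin{equation}\label{lin}
\|Z\|_{L^\infty L^2}\le C_M\big(\|Z(0)\|_0+\|(\cL_1',\cL_3')Z\|_{L^1L^2}+\|\cL_2'Z\|_{L^2L^2}\big).
\end{equation}

\emph{Step 2: a flux tube.} Let $\be'$ be a unit vector orthogonal to $\be$ and $\omega$. Since $\omega\cdot k\to0$, we can choose its sign so that $k_\perp:=k\cdot\be'\ge|k|/2$. Write points of $\R^3$ as $x=\xi\be+\psi\be'+z\omega$, and define
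\[
\phi=\xi-\eta\int_0^z\sin\big(k_\perp\psi+(\omega\cdot k)z'\big)\,dz' .
\]
Then $(\phi,\psi,z)$ are global coordinates on $\R^3$, with Jacobian of modulus $|\omega|^{-1}$. They satisfy
\[
\bH^\circ\cdot\nabla\phi=\bH^\circ\cdot\nabla\psi=0,\qquad\bH^\circ\cdot\nabla z=1 .
\]
We may assume that $4L\nu\le1$. Then $|(\omega\cdot k)z|\le\frac12$ for $|\sigma z|\le2L$. Computing $\partial_\psi\phi$ and using $\cos1>\frac12$, we find
\begin{equation}\label{shear}
|\nabla\phi|\approx1+\sigma|z|\qquad\text{where }|k_\perp\psi|\le\tfrac12\text{ and }|\sigma z|\le2L .
\end{equation}

We claim that the segment $\Gamma=\{\phi=0,\ \psi=\psi_*,\ |\sigma z|\le2L\}$ projects injectively to $\T^3$ for some $\psi_*$ with $|k_\perp\psi_*|<\frac12$. If it does not, the field line containing it is closed in $\T^3$, with a period $\ell\in(0,4L/\sigma]$. In that case
\[
\ell\omega+\eta\,\be\int_0^\ell\sin\big(k_\perp\psi_*+(\omega\cdot k)z'\big)\,dz'\in2\pi\Z^3 .
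\]
A given lattice point determines both $\ell$ and the value of the integral. The integral is strictly increasing in $\psi_*$, since the argument of the sine stays in $(-\frac32,\frac32)$. Only countably many $\psi_*$ are therefore excluded, which proves the claim.

By compactness, the projection is injective on a neighborhood of $\Gamma$. Choose a real $G\in C_c^\infty(\R^2)$ with $\int G^2=\sigma$. Take its support so close to $(0,\psi_*)$ that the tube
\[
\{(\phi,\psi)\in\operatorname{supp}G,\ |\sigma z|\le2L\}
\]
lies in this neighborhood and in $\{|k_\perp\psi|<\frac12\}$.

Extend $\phi,\psi,z$ to $[0,T]$ by $D_t\phi=D_t\psi=D_tz=0$. The tube then moves with the fluid and stays embedded in $\T^3$. We regard functions supported in it as functions on $\T^3$. Since $[D_t,X]=0$,
\[
\bH\cdot\nabla\phi=\bH\cdot\nabla\psi=0,\qquad m:=\bH\cdot\nabla z=1+O(\eta).
\]
By \eqref{bg}, the differential of the fluid flow is $\mathrm{Id}+O(C_M\nu)$. Thus \eqref{shear} holds at all times in $[0,T]$. Moreover, for $F$ supported in $[-2L,2L]$,
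\begin{equation}\label{vol}
\|F(\sigma z)G(\phi,\psi)\|_0\approx\|F\|_{L^2(\R)} .
\end{equation}

\emph{Step 3: an approximate slow wave.} Let $\kappa=\beta/|\omega|^2$. Let $\Theta^0(\tau,\zeta)$ be the bounded solution of the heat equation $(1+\kappa)\Theta^0_\tau=\kappa\Theta^0_{\zeta\zeta}$ on $\R$, with a fixed nonzero, nonnegative datum in $C_c^\infty(-1,1)$. Put $\Theta=\chi(\zeta/L)\Theta^0$, where $\chi$ now denotes the radial profile of the cutoff. The formula for the heat kernel gives
\begin{equation}\label{heat}
\Theta(M^2,\zeta)\gtrsim M^{-1}\qquad\text{for }M\le\zeta\le2M .
\end{equation}
It also shows that, for fixed $M$,
\[
\mathcal R_L:=\|(1+\kappa)\Theta_\tau-\kappa\Theta_{\zeta\zeta}\|_{L^1(0,M^2;L^2(\R))}\to0\qquad\text{as }L\to\infty .
\]

We use a phase that is constant along field lines, as in the theory of ballooning modes \cite{DG}. Evaluate $\Theta$ and its derivatives at $(\tau,\zeta)=(\sigma^2t,\sigma z)$, and put $w=G(\phi,\psi)\cos\lambda\phi$. Define $Z^\app=(\alpha,\bv^1+\bv^2,\bb)$ by
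\begin{gather*}
\alpha=\Theta w,\qquad\bb=-\frac{P'(\rho)}{|\bH|^2}\,\alpha\bH,\\
\bv^1=-\kappa\sigma\Theta_\zeta w\,\bH,\qquad
\bv^2=\kappa\sigma^2\Theta_\tau G(\phi,\psi)\,\frac{\sin\lambda\phi}\lambda\,\frac{\nabla\phi}{|\nabla\phi|^2}.
\end{gather*}
Then $p=0$ and $D_tw=\bH\cdot\nabla w=0$. Write $\equiv$ for equality up to terms that are uniformly $O(\lambda^{-1})$ when all the other parameters are fixed. The fields $\bv^2$, $D_t\bv^2$ and $\bH\cdot\nabla\bv^2$ are all $\equiv0$, while $\Dv\bv^2\equiv\kappa\sigma^2\Theta_\tau w$. Because $\bv^1$ is a multiple of $\bH$,
\[
\Dv\bv^1=-\kappa\sigma^2m\Theta_{\zeta\zeta}w,\qquad\bH\Dv\bv^1-\bH\cdot\nabla\bv^1+\bv^1\cdot\nabla\bH=0 .
\]
Substituting into $\cL'$ and using \eqref{bg}, we obtain
\begin{align*}
\cL_1'Z^\app&\equiv\Big(\sigma^2\Theta_\tau+\kappa\rho\sigma^2(\Theta_\tau-m\Theta_{\zeta\zeta})-\kappa\sigma\Theta_\zeta\,\bH\cdot\nabla\rho+\Theta\Dv\bu\Big)w,\\
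\cL_2'Z^\app&\equiv\Big(\sigma\Big(\frac{mP'(\rho)}{\rho|\bH|^2}-\kappa\Big)\Theta_\zeta\bH+O_{M,L}(\sigma^2+\nu\sigma)\Big)w,\\
\cL_3'Z^\app&\equiv\Big(\sigma^2\Big(\kappa-\frac{P'(\rho)}{|\bH|^2}\Big)\Theta_\tau\bH+O(|\nabla\bu|)\,\Theta\Big)w .
\end{align*}
In the second line, the error $\sigma^2$ comes from $D_t\bv^1$ and $\bv^1\cdot\nabla\bu$. The error $\nu\sigma$ comes from the terms with $\nabla q$ or $\bH\cdot\nabla V$. All terms are supported in the tube. The quantities $\rho-1$, $m-1$ and $P'(\rho)/|\bH|^2-\kappa$ are $O(\sigma)$. Hence \eqref{bg}, \eqref{vol} and $T=M^2/\sigma^2$ give
\begin{equation}\label{res}
\limsup_{\lambda\to\infty}\Big(\|(\cL_1',\cL_3')Z^\app\|_{L^1L^2}+\|\cL_2'Z^\app\|_{L^2L^2}\Big)\le C\mathcal R_L+C_{M,L}(\sigma+\nu).
\end{equation}

\emph{Step 4: the nonlinear solution.} Let $Z_0^\lambda$ be obtained from $Z^\app(0)$ by subtracting the means of $\alpha$ and $\bb$, and applying $\PP$ to $\bb$. These means tend to $0$ as $\lambda\to\infty$. Also, $\Dv\bb(0)$ is a fixed smooth function times $\cos\lambda\phi$, so it tends to $0$ in $H^{-1}$. Thus $\|Z_0^\lambda-Z^\app(0)\|_0\to0$.

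On the support of $Z^\app(0)$ we have $|\sigma z|\le1$, and hence $|\nabla\phi|\lesssim1$. Lemma \ref{osc} and \eqref{vol} give $\|Z_0^\lambda\|_N\lesssim\lambda^N$ for large $\lambda$. For such $\lambda$ the datum
\[
U_0^\lambda=U^\circ+\varepsilon\lambda^{-N}Z_0^\lambda
\]
is smooth and admissible, and by \eqref{Uo},
\begin{equation}\label{data}
\|U_0^\lambda\|_N\lesssim\varepsilon .
\end{equation}

Fix $s\in(5/2,N)$. By interpolation, $U_0^\lambda\to U^\circ$ in $H^s$. By Lemma \ref{local}, the corresponding solution $U^\lambda$ is smooth on $[0,T]$ for large $\lambda$, and $W=U^\lambda-\bar U$ tends to $0$ in $C([0,T];C^1)$. Subtracting the equations gives $|\cL'W|\lesssim|W|(|W|+|\nabla W|)$. Hence $Z^\lambda=\varepsilon^{-1}\lambda^NW$ satisfies $\|\cL'Z^\lambda\|_0\le o(1)\|Z^\lambda\|_0$, uniformly on $[0,T]$.

Note that $T$ does not depend on $\lambda$. Estimate \eqref{lin} first shows that $Z^\lambda$ is bounded in $L^\infty L^2$, so that $\cL'Z^\lambda\to0$ in $L^\infty L^2$. We then apply it to $Z^\lambda-Z^\app$ and use \eqref{res}. This yields
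\begin{equation}\label{err}
\limsup_{\lambda\to\infty}\|Z^\lambda(T)-Z^\app(T)\|_0\le C_M\mathcal R_L+C_{M,L}(\sigma+\nu).
\end{equation}

\emph{Step 5: growth of the norm.} Fix a nonzero, nonnegative $\chi_1\in C_c^\infty(1,2)$. At time $T$, consider the test function $\varphi_\lambda=\chi_1(\sigma z/M)\,w$. By \eqref{shear}, $|\nabla\phi|\gtrsim M$ on its support. From \eqref{vol} and Lemma \ref{osc},
\begin{equation}\label{test}
\|\varphi_\lambda\|_0\lesssim M^{1/2},\qquad\limsup_{\lambda\to\infty}\lambda^N\|\varphi_\lambda\|_{-N}\lesssim M^{1/2-N}.
\end{equation}
By \eqref{heat} and \eqref{vol}, the density component $\alpha$ of $Z^\app$ satisfies
\[
\lim_{\lambda\to\infty}\int\alpha(T)\varphi_\lambda\,dx=\frac12\int\Theta(M^2,\sigma z)\,\chi_1(\sigma z/M)\,G^2\,dx\ge2c_2,
\]
where $c_2>0$ is independent of all the parameters.

Given $M$, choose $L$ and then $k$ so that the right side of \eqref{err}, multiplied by the bound for $\|\varphi_\lambda\|_0$ in \eqref{test}, is at most $c_2$. Since $\bar a(T)$ is smooth, Lemma \ref{osc} gives $\int\bar a(T)\varphi_\lambda\,dx=O(\lambda^{-N-1})$. Therefore the density perturbation $a^\lambda$ of $U^\lambda$ satisfies
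\[
\liminf_{\lambda\to\infty}\lambda^N\int a^\lambda(T)\varphi_\lambda\,dx\ge c_2\varepsilon .
\]
By duality and \eqref{test},
\[
\liminf_{\lambda\to\infty}\|a^\lambda(T)\|_N\gtrsim\varepsilon M^{N-1/2}.
\]
The constants here and in \eqref{data} do not depend on $M$. We divide $\varepsilon$ by the constant in \eqref{data}, and take $M$ so large that the lower bound exceeds $R$. This proves the theorem.
\end{proof}

\end{document}
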